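\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Algebraic invariants which decide the existence of Einstein and Ricci soliton metrics on solvable Lie groups}
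\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit list of algebraic invariants of a solvable Lie algebra which determines whether the corresponding group has a left-invariant Einstein or solsoliton metric. This answers a question of Jablonski and removes the search over deformations of a metric from his existence criterion. The new member of the list is the degree of a polynomial in one variable, given by a closed formula in the structure constants of the nilradical.

The formula has exponentially large degree in the structure constants, and our second result is that this cannot be avoided. In dimension $111m+121$ there are two solvable Lie algebras which satisfy the same polynomial identities up to degree $2^m$, only one of which admits an Einstein metric. We also show that the existence problem is at least as hard as polynomial identity testing.
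\end{abstract}

\section{Introduction}

This paper concerns the existence of left-invariant Einstein metrics on solvable Lie groups. Since the proof of the Alekseevskii conjecture by B\"ohm and Lafuente \cite{BL}, these metrics are known to account for all homogeneous Einstein manifolds of negative scalar curvature.

In positive scalar curvature one classical invariant settles the matter: a Lie group carries such an Einstein metric exactly when its Killing form is negative definite. We look for an answer of this kind for solvable groups. The first question below is Open Problem 2.11 of Jablonski's survey \cite{JabSurvey}.

\begin{question}\label{q1}
Can the existence of an Einstein metric on a solvable Lie group be read off from a list of algebraic invariants of its Lie algebra?
\end{question}

\begin{question}\label{q2}
How complicated must these invariants be?
\end{question}

Heber \cite{Heb} and Lauret \cite{LauStd,LauSol} reduced the existence problem to the nilradical, and Nikolayevsky \cite{Nik} showed that there it is equivalent to the closedness of a certain orbit. The main theorem of \cite{Jab} turns this into a local test, which combines algebraic data with infinitesimal deformations of an arbitrary metric. Its decisive step asks for a sign condition to hold along \emph{every} diagonalizable direction in a certain Lie algebra of deformations, and it is left open there whether a computer can perform that step. Finite criteria are known for special classes, such as nilradicals with a nice basis \cite{Pay,Nik} or of dimension at most seven \cite{FC}.

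Our main result answers Question \ref{q1} for all solvable Lie algebras. Let $\fs$ be one, let $\fn$ be its nilradical, and put $n=\dim\fn$. Let $\phi$ be a pre-Einstein derivation of $\fn$; it is found from a system of linear equations. Define a quadratic form and a number by
$$b(X,X)=\sum_{\alpha}(\operatorname{Re}\alpha)^2,\qquad e(\fs)=\tr\ad H,\quad\text{where } b(H,\cdot)=\tr\ad(\cdot).$$
The sum is over the eigenvalues of $\ad X$, with multiplicity. Finally, write $\mu$ for the bracket of $\fn$ and $\delta_\mu$ for the map $X\mapsto X\mu(\cdot,\cdot)-\mu(X\cdot,\cdot)-\mu(\cdot,X\cdot)$ on $\gl_n$. We set
\begin{equation}\label{eqn: P}
P(t)=\int_K\big(1+\ip{u\cdot\mu,\mu}\big)^N\det\big(I+t\,\delta_\mu^*\,\delta_{u\cdot\mu}\big)\,du,\qquad \kappa(\fn)=\deg P,
\end{equation}
where $N=(4n)^{2n^2}$ and $K\subset U(n)$ is an explicit group depending only on the eigenvalues of $\phi$. We show that $\kappa(\fn)$ is an isomorphism invariant, and that it can also be obtained, with no inner product or integral, from the ranks of finitely many matrices (Corollary \ref{cor: linear}).

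\bigskip\noindent
\textbf{Theorem \ref{thm: main}.} \textit{A solvable Lie algebra $\fs$ admits an Einstein metric of negative scalar curvature if and only if $\ad\fs$ contains the semisimple parts of its elements and}
$$\rank b=\dim\fs-n,\qquad \kappa(\fn)+\dim\Der(\fn)=n^2,\qquad e(\fs)=\tr\phi .$$
\textit{It admits a solsoliton metric if and only if these conditions hold with the last equation omitted.}

\begin{remark*}
That existence is decidable in principle follows from Tarski's quantifier elimination, and we do not offer (\ref{eqn: P}) as a fast algorithm. The point is that the criterion consists of explicit invariants. No metric, deformation or one-parameter subgroup has to be searched for. The flat case is included in the full statement.
\end{remark*}

One would prefer a list made of familiar invariants, such as the dimensions of characteristic ideals or of low-degree cohomology groups. Our second result shows that there is no such list.

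\bigskip\noindent
\textbf{Theorem \ref{thm: lower}.} \textit{For each $m\geq1$ there are completely solvable Lie algebras $\fs_1,\fs_2$ of dimension $111m+121$ with the following properties. The algebra $\fs_2$ admits an Einstein metric, and $\fs_1$ admits neither an Einstein nor a solsoliton metric. A polynomial of degree at most $2^m$ vanishes on the structure constants of $\fs_1$ in every basis if and only if it does so for $\fs_2$.}
\bigskip

Thus degree $2^{O(n^2\log n)}$ in the structure constants suffices in (\ref{eqn: P}), while degree $2^{\Omega(n)}$ is necessary for any list (Corollary \ref{cor: no list}). This is our answer to Question \ref{q2}; we do not close the gap between the two exponents. The examples come from a way of making the Einstein condition carry out arithmetic.

\bigskip\noindent
\textbf{Theorem \ref{thm: hard}.} \textit{Given a program of $m$ additions, subtractions and multiplications starting from $1$, one can construct in polynomial time a solvable Lie algebra of dimension $O(m)$ which admits an Einstein metric if and only if the output is non-zero.}
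\bigskip

Besides the structure theory cited above, we use several earlier ideas. Detecting the null cone by averaged polynomials of bounded degree goes back to Hilbert; see \cite{Der,BGOWW} for effective versions, and \cite{FW} for the integrals $\int_K\ip{u\cdot v,v}^d\,du$. Degrees of orbit closures are used for effective bounds in \cite{Der,Pop}, and algorithms for closedness of orbits are discussed in \cite{DM2}. Invariant polynomials take the same values on an orbit and on its boundary. Our observation is that the determinant in (\ref{eqn: P}) makes them report the size of the derivation algebra on the closed orbit in the closure, which can then be compared with $\Der(\fn)$.

The closest predecessor of Theorem \ref{thm: lower} is the exponential lower bound of Derksen and Makam \cite{DM1} for invariants defining the null cone of tuples of cubic forms. As they do, and in the spirit of Luna's slice theorem, we place a small representation next to a closed orbit with a suitable stabilizer. Our bound applies to all polynomials vanishing on an orbit, invariant or not, and for this the small representation has to perform a computation. A similar use of arithmetic programs in semidefinite programming appears in \cite{TV}.

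\bigskip
\textit{Table of Contents.} Sections \ref{sec: groups} and \ref{sec: brackets} collect what we need on solsolitons and pre-Einstein derivations. Section \ref{sec: kappa} studies $\kappa$, and Section \ref{sec: main} proves the main theorem. Section \ref{sec: cubic} builds solvable Lie algebras from cubic forms, and Section \ref{sec: lower} uses them to prove the lower bounds.

\section{Solvable Riemannian Lie groups}\label{sec: groups}

We identify left-invariant metrics with inner products on the real Lie algebra. A metric on a solvable Lie algebra $\fs$ is a \emph{solsoliton} if
$$\Ric=cI+D\qquad\text{with } c<0 \text{ and } D\in\Der(\fs).$$
For nilpotent $\fs$ it is called a \emph{nilsoliton}, and a nilpotent algebra admitting one is an \emph{Einstein nilradical}. Einstein metrics of negative scalar curvature are solsolitons, and abelian algebras are Einstein nilradicals. Solutions with $c\geq0$ are Ricci flat \cite[Section 4]{LauSol}, hence flat \cite{AK}. By rescaling we may always take $c=-1$.

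\begin{thm}[Lauret {\cite[Theorem 4.8 and its proof]{LauSol}}]\label{thm: Lauret}
Suppose $\Ric=-I+D$ with $D\in\Der(\fs)$. Let $\fn$ be the nilradical and $\fa=\fn^\perp$. For $A\in\fa$ let $\sigma(A)$ be the symmetric part of $\ad A|_\fn$.
\begin{enumerate}
\item The induced metric on $\fn$ satisfies $\Ric_\fn=-I+\phi$ with $\phi\in\Der(\fn)$.
\item $\fa$ is abelian. For $A\in\fa$, the map $\ad A$ is normal, $\sigma(A)\in\Der(\fn)$, and $\ip{A,A}=\tr\sigma(A)^2$.
\item $D|_\fa=0$ and $D|_\fn=\phi-\sigma(H)$, where $H\in\fa$ is defined by $\ip{H,\cdot}=\tr\ad(\cdot)$.
\end{enumerate}
\end{thm}

\begin{thm}[Jablonski {\cite[Theorem 5.11]{Jab}}]\label{thm: Jab}
Let $\fn$ be an Einstein nilradical and $\fa\subset\Der(\fn)$ an abelian algebra of semisimple derivations. If every non-zero element of $\fa$ has an eigenvalue with non-zero real part, then $\fa\ltimes\fn$ admits a solsoliton.
\end{thm}

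\section{Lie brackets and pre-Einstein derivations}\label{sec: brackets}

Let $V=\wedge^2(\C^n)^*\otimes\C^n$, with the action $g\cdot\lambda=g\lambda(g^{-1}\cdot,g^{-1}\cdot)$ of $GL_n\C$. All tensor spaces carry their standard $U(n)$-invariant Hermitian products, linear in the first variable. The derivative of the action at $\lambda$ is
$$\delta_\lambda:\gl_n\C\to V,\qquad \delta_\lambda(X)=X\cdot\lambda .$$
Its kernel is $\Der(\lambda)$, and the map $\lambda\mapsto\delta_\lambda$ is linear and equivariant.

A derivation $\phi$ of a nilpotent Lie algebra $\fn=(\R^n,\mu)$ is \emph{pre-Einstein} if it is diagonalizable over $\R$ and
\begin{equation}\label{eqn: preE}
\tr(\phi\psi)=\tr\psi\qquad\text{for all }\psi\in\Der(\fn).
\end{equation}

\begin{thm}[Nikolayevsky {\cite[Theorems 1 and 2]{Nik}}]\label{thm: Nik}
A pre-Einstein derivation exists, is unique up to automorphism, and has rational eigenvalues. If $\Ric_\fn=-I+\phi$ with $\phi\in\Der(\fn)$, then $\phi$ is pre-Einstein. For $\phi$ pre-Einstein, let $G_\phi\subset GL_n\R$ be the connected group with Lie algebra
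$$\fg_\phi=\{X\ |\ [X,\phi]=0,\ \tr X=\tr X\phi=0\}.$$
Then $\fn$ is an Einstein nilradical if and only if $G_\phi\cdot\mu$ is closed.
\end{thm}

\subsection*{The groups $G$ and $K$}

Assume that $\fn$ is not abelian, so that $n\geq3$ and $\phi\neq I$. Choose a basis in which $\phi$ is diagonal, with distinct eigenvalues $\phi_1,\dots,\phi_p$ of multiplicities $n_1,\dots,n_p$. Let $(a_1,\dots,a_p)$ be the primitive integer vector which is a positive multiple of $(1-\phi_1,\dots,1-\phi_p)$. Put
$$G=\Big\{(g_1,\dots,g_p)\in\prod GL_{n_i}\C\ \Big|\ \prod(\det g_i)^{a_i}=1\Big\},\qquad K=G\cap U(n),\qquad \mathcal X=\overline{G\cdot\mu}.$$
The group $G$ is reductive, and it is connected because $(a_i)$ is primitive. The compact subgroup $K$ is Zariski dense in $G$. The Lie algebra of $G$ is
$$\fg=\{X\in\gl_n\C\ |\ [X,\phi]=0,\ \tr X=\tr X\phi\}.$$

\begin{lemma}\label{lem: closed}
$\fn$ is an Einstein nilradical if and only if $G\cdot\mu$ is closed.
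\end{lemma}

\begin{proof}
By (\ref{eqn: preE}) we have $\tr\phi=\tr\phi^2$, which is positive unless $\phi=0$. Hence $\fg\cap\gl_n\R=\fg_\phi+\R\phi$. As $\phi\cdot\mu=0$, the orbit of $\mu$ under the identity component of $G(\R)$ is $G_\phi\cdot\mu$. This real orbit is closed if and only if the complex orbit is closed, by \cite[Proposition 2.3]{BHC} and \cite[Corollary 5.3]{Bir}.
\end{proof}

\begin{lemma}\label{lem: degree}
The variety $\mathcal X$ has degree at most $n\,3^n\,6^{n^2}$.
\end{lemma}

\begin{proof}
We first bound $M=\sum n_i|a_i|$, following the usual proof that $\phi$ is rational. Identify diagonal matrices with $\R^n$. The diagonal derivations form the orthogonal complement of the span $R$ of the vectors $e_i+e_j-e_k$ with $\mu_{ij}^k\neq0$. So $\phi\in R^\perp$, and $I-\phi\in R$ by (\ref{eqn: preE}). Thus $I-\phi$ is the orthogonal projection of $I$ to $R$. It has length at most $\sqrt n$, and so $\ell^1$-norm at most $n$.

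Let the rows of $Y$ be a basis of $R$ chosen among the vectors above. The projection is $Y^t(YY^t)^{-1}Y$, so $\det(YY^t)(I-\phi)$ is integral. Hadamard's inequality gives $\det(YY^t)\leq3^n$. Therefore $M\leq n3^n$.

Now realize $G$ as the set of pairs $(g,h)$ of block diagonal matrices with
$$gh=I,\qquad \prod_{a_i>0}(\det g_i)^{a_i}\prod_{a_i<0}(\det h_i)^{-a_i}=1 .$$
The orbit map $(g,h)\mapsto g\mu(h\cdot,h\cdot)$ is cubic. A generic affine subspace of codimension $\dim\mathcal X$ meets $\mathcal X$ in $\deg\mathcal X$ points, all in $G\cdot\mu$. Its preimage therefore has at least $\deg\mathcal X$ irreducible components. The preimage is cut out by at most $n^2$ quadrics, one equation of degree $M$ and at most $n^2$ cubics. B\'ezout's inequality \cite{Hei} gives $\deg\mathcal X\leq 2^{n^2}M\,3^{n^2}$.
\end{proof}

\section{An invariant which detects Einstein nilradicals}\label{sec: kappa}

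\begin{defin}
For a non-abelian nilpotent Lie algebra $\fn$, define $P(t)$ and $\kappa(\fn)$ by (\ref{eqn: P}), where $du$ is the Haar probability measure on $K$. For abelian $\fn$ put $\kappa(\fn)=0$.
\end{defin}

\begin{thm}\label{thm: nil}
The integer $\kappa(\fn)$ depends only on the isomorphism class of $\fn$, and
$$\kappa(\fn)+\dim\Der(\fn)\leq n^2 .$$
Equality holds if and only if $\fn$ is an Einstein nilradical.
\end{thm}

For example, the three-dimensional Heisenberg algebra has $\phi=\frac23\diag(1,1,2)$, and $G$ fixes $\mu$. So $P(t)$ is a positive multiple of $\det(I+t\delta_\mu^*\delta_\mu)$, and $\kappa+\dim\Der=3+6=9$.

The theorem will follow from the next proposition, for which we need an effective Nullstellensatz.

\begin{thm}[Jelonek {\cite[Theorem 1.1]{Jel}}]\label{thm: Jel}
Let $\mathcal X$ be a complex affine variety. Let $f_1,\dots,f_s$ be polynomials of degree at most $k$, where $k\geq1$, with no common zero on $\mathcal X$. Then $\sum h_if_i=1$ on $\mathcal X$ for some polynomials $h_i$ of degree at most $2k^{\dim\mathcal X}\deg\mathcal X$.
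\end{thm}

\begin{prop}\label{prop: min rank}
The coefficients of $P$ are non-negative, and $\displaystyle\deg P=\min_{\lambda\in\mathcal X}\rank\delta_\lambda$.
\end{prop}

\begin{proof}
For $d\geq0$ and $0\leq k\leq n^2$ consider the equivariant polynomial map
$$w_{d,k}(\lambda)=\lambda^{\otimes d}\otimes\wedge^k\delta_\lambda\ \in\ W_{d,k}=\operatorname{Sym}^dV\otimes\operatorname{Hom}(\wedge^k\gl_n\C,\wedge^kV).$$
Let $\Pi=\int_Ku\,du$ be the orthogonal projection of $W_{d,k}$ onto the $K$-fixed vectors. We have
$$\ip{u\cdot w_{d,k}(\mu),w_{d,k}(\mu)}=\ip{u\cdot\mu,\mu}^d\,\tr\wedge^k(\delta_\mu^*\delta_{u\cdot\mu}).$$
Expanding both factors of the integrand in (\ref{eqn: P}) therefore gives
\begin{equation}\label{eqn: squares}
P(t)=\sum_{k=0}^{n^2}t^k\sum_{d=0}^N\binom Nd\,\big|\Pi\,w_{d,k}(\mu)\big|^2 .
\end{equation}
This proves non-negativity, and shows that $P(0)\geq1$.

The identity $\Pi g=\Pi$ holds on $K$, and hence on $G$ by Zariski density. So $\Pi w_{d,k}$ is constant on $\mathcal X$. If $\rank\delta_\lambda<k$ for some $\lambda\in\mathcal X$, then $w_{d,k}(\lambda)=0$ for every $d$, and the coefficient of $t^k$ vanishes.

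Conversely, suppose that $\rank\delta_\lambda\geq k\geq1$ for all $\lambda\in\mathcal X$. The $k\times k$ minors $f_i$ of $\delta_\lambda$ then have no common zero on $\mathcal X$. By Theorem \ref{thm: Jel} and Lemma \ref{lem: degree}, we have $\sum h_if_i=1$ on $\mathcal X$ with
$$\deg h_i\leq 2n\,3^n\,6^{n^2}n^{2n^2}\leq N.$$
Here we used $2n3^n\leq2^{n^2}$ for $n\geq3$. The $f_i$ are the entries of $\wedge^k\delta_\lambda$. Splitting the $h_i$ into homogeneous parts, we obtain linear forms $\ell_d$ on $W_{d,k}$ such that
$$\sum_{d=0}^N\ell_d\big(w_{d,k}(\lambda)\big)=1\qquad\text{for all }\lambda\in\mathcal X .$$
Put $\lambda=u\cdot\mu$ and integrate over $K$. This gives $\sum_d\ell_d(\Pi w_{d,k}(\mu))=1$. So some $\Pi w_{d,k}(\mu)$ is non-zero, and the coefficient of $t^k$ in (\ref{eqn: squares}) is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nil}]
The abelian case is clear, so assume $\fn$ is not abelian. By Theorem \ref{thm: Nik}, another choice of $\phi$ and of basis replaces $(\mu,\phi)$ by $(g\cdot\mu,g\phi g^{-1})$ for some $g\in GL_n\R$. This replaces $\mathcal X$ by $g\cdot\mathcal X$. Proposition \ref{prop: min rank} now shows that $\kappa(\fn)$ is an invariant, and that
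$$\kappa(\fn)\leq\rank\delta_\mu=n^2-\dim\Der(\fn).$$
If $\fn$ is an Einstein nilradical, then $\mathcal X=G\cdot\mu$ by Lemma \ref{lem: closed}, and equality holds.

Otherwise there is a point $\lambda\in\mathcal X\setminus G\cdot\mu$. Write $\gl_n\C=\bigoplus_r\gl^r$ for the eigenspace decomposition of $\ad\phi$. As $G$ commutes with $\phi$, the map $\phi$ is a derivation of every $\nu\in\mathcal X$. Hence $\Der(\nu)=\bigoplus_r\Der(\nu)\cap\gl^r$. The dimension of each summand is upper semicontinuous in $\nu$ and constant along $G\cdot\mu$, so
$$\dim\Der(\lambda)\cap\gl^r\geq\dim\Der(\mu)\cap\gl^r\qquad\text{for all } r.$$
For $r=0$ the inequality is strict. Indeed, $\Der(\mu)\cap\gl^0=\Der(\mu)\cap\fg$ by (\ref{eqn: preE}), while $\dim\Der(\lambda)\cap\fg>\dim\Der(\mu)\cap\fg$ because boundary orbits have smaller dimension. Thus $\kappa(\fn)\leq\rank\delta_\lambda<\rank\delta_\mu$.
\end{proof}

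Since $G$ is connected and reductive, the kernel of $\Pi$ is $\fg\cdot W_{d,k}$. So (\ref{eqn: squares}) has the following purely algebraic form.

\begin{cor}\label{cor: linear}
$\kappa(\fn)$ is the largest $k$ such that $\mu^{\otimes d}\otimes\wedge^k\delta_\mu\notin\fg\cdot W_{d,k}$ for some $d\leq N$.
\end{cor}

The subspace $\fg\cdot W_{d,k}$ is the column space of an integer matrix which depends only on $d$, $k$ and the eigenvalues of $\phi$. One has only to see whether one more column raises its rank.

\section{Invariants which detect Einstein and solsoliton metrics}\label{sec: main}

Let $\fs$ be solvable with nilradical $\fn$. By Lie's theorem, the eigenvalues of $\ad X$ are the values of linear maps $\alpha_i:\fs\to\C$, and $\fn$ is the intersection of their kernels. Hence
$$b(X,Y)=\sum_i\operatorname{Re}\alpha_i(X)\operatorname{Re}\alpha_i(Y)$$
is a positive semi-definite form whose kernel contains $\fn$. It is the Killing form when $\fs$ is completely solvable. The linear form $\tr\ad=\sum\operatorname{Re}\alpha_i$ vanishes on the kernel of $b$. So it equals $b(H,\cdot)$ for some $H$, and $e(\fs)=\tr\ad H$ does not depend on the choice of $H$.

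\begin{thm}\label{thm: main}
Let $\fs$ be a solvable Lie algebra whose nilradical $\fn$ has dimension $n$ and pre-Einstein derivation $\phi$. Consider the conditions
\begin{quote}
(a) $\ad\fs$ contains the semisimple part of each of its elements,\\
(b) $\rank b=\dim\fs-n$,\\
(c) $\kappa(\fn)+\dim\Der(\fn)=n^2$,\\
(d) $e(\fs)=\tr\phi$.
\end{quote}
Then $\fs$ admits
\begin{enumerate}
\item a solsoliton if and only if (a), (b) and (c) hold;
\item an Einstein metric of negative scalar curvature if and only if (a)--(d) hold;
\item a flat metric if and only if (a) holds, $b=0$ and $\fn$ is abelian.
\end{enumerate}
\end{thm}

We begin with a standard description of condition (a), which shows that it too is a finite test.

\begin{lemma}\label{lem: split}
Let $X_1,\dots,X_r$ be elements of a Cartan subalgebra $\mathfrak c$ which project to a basis of $\fs/\fn$. The following are equivalent: (i) condition (a); (ii) the semisimple part of each $\ad X_i$ lies in $\ad\fs$; (iii) $\fs=\fa\ltimes\fn$, where $\fa$ is abelian and $\ad A$ is semisimple for all $A\in\fa$.
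\end{lemma}

\begin{proof}
Such $X_i$ exist because $\fs=\mathfrak c+[\fs,\fs]$. Clearly (i) implies (ii).

Assume (ii), and let $\ad A_i$ be the semisimple part of $\ad X_i$. Then $\ad(X_i-A_i)$ is nilpotent, so $X_i-A_i\in\fn$, and the $A_i$ span a complement to $\fn$. The maps $\ad A_i$ commute, since they are scalar on each root space of $\mathfrak c$. So $[A_i,A_j]$ is central and $(\ad A_i)^2A_j=0$. Semisimplicity gives $[A_i,A_j]=0$, which proves (iii).

If (iii) holds, then $\ad\fs$ is spanned by semisimple and nilpotent elements. A linear Lie algebra with this property is closed under Jordan decomposition \cite[Chapter VII, \S5.5]{Bou}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm: main}}

\noindent\textbf{Solsolitons.} Suppose $\fs$ has a metric with $\Ric=-I+D$, and use the notation of Theorem \ref{thm: Lauret}. Normal operators are semisimple, so (a) holds by Lemma \ref{lem: split}. Normality also gives
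\begin{equation}\label{eqn: b}
b(A,A)=\tr\sigma(A)^2=\ip{A,A}\qquad\text{for }A\in\fa ,
\end{equation}
which proves (b). Condition (c) follows from Theorem \ref{thm: nil}.

Conversely, (a) gives $\fs=\fa\ltimes\fn$ as in Lemma \ref{lem: split}. By (b), every non-zero $A\in\fa$ has an eigenvalue on $\fn$ with non-zero real part; in particular $\fa$ embeds in $\Der(\fn)$. By (c), $\fn$ is an Einstein nilradical. Theorem \ref{thm: Jab} now provides a solsoliton.

\bigskip\noindent\textbf{Negative Einstein metrics.} Take any solsoliton with $\Ric=-I+D$. By (\ref{eqn: b}), the vector $H$ of Theorem \ref{thm: Lauret} satisfies $b(H,\cdot)=\tr\ad(\cdot)$. Hence $\tr\sigma(H)^2=\tr\sigma(H)=e(\fs)$. The derivation $\phi$ of that theorem is pre-Einstein, so $\tr\phi^2=\tr\phi$ and $\tr\phi\sigma(H)=e(\fs)$. Therefore
$$\tr D^2=\tr(\phi-\sigma(H))^2=\tr\phi-e(\fs).$$
As $D$ is symmetric, it vanishes exactly when (d) holds. Part 2 now follows from Part 1.

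\bigskip\noindent\textbf{Flat metrics.} By Milnor's theorem \cite{Mil}, in the form given in \cite[Section 2]{Jab}, $\fs$ admits a flat metric exactly when $\fs=\fa\ltimes\fn$ with $\fa$ and $\fn$ abelian and $\fa$ acting semisimply with purely imaginary eigenvalues. By Lemma \ref{lem: split} this is Part 3. \qed

\begin{remark}
Condition (d) is weaker than asking for a pre-Einstein derivation inside $\ad\fs$, as is done in \cite[Section 10, Step 2]{Jab}. Let $A$ act on $\R^2$ with eigenvalues $1\pm i$. Then $\fs=\R A\ltimes\R^2$ has $e(\fs)=2=\tr\phi$ and carries a hyperbolic metric, although $\phi=I$ is not inner. That step should be read with real parts.
\end{remark}

\section{Solvable Lie algebras from cubic forms}\label{sec: cubic}

Let $F$ be a cubic form on $W=\R^k$, and write $F(x,y,z)$ for its third derivative, a symmetric trilinear form. Define a two-step nilpotent Lie algebra $\fn_F=W\oplus W\oplus W^*$ by
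$$[(x,y,\xi),(x',y',\xi')]=\big(0,\,0,\,F(x,y',\cdot)-F(x',y,\cdot)\big),$$
and call this bracket $\mu_F$. Let $\fs_F$ be the extension of $\fn_F$ by the derivation $\phi_0=\frac23\diag(I,I,2I)$. It is completely solvable of dimension $3k+1$. For $g\in GL(W)$ we have $(g,g,g^{-t})\cdot\mu_F=\mu_{F\circ g^{-1}}$, so equivalent forms give isomorphic algebras.

For two cubic forms put
$$Q_{F,F'}(x,x')=\sum_{i,j}F(x,e_i,e_j)F'(x',e_i,e_j),\qquad Q_F=Q_{F,F}.$$
We regard these as $k\times k$ matrices. For the norm of trilinear forms, $\frac{d}{dt}\big|_0|F\circ e^{tY}|^2=6\tr Q_FY$.

\begin{lemma}\label{lem: scalar}
If $Q_F$ is a positive multiple of $I$, then $\fn_F$ is an Einstein nilradical with pre-Einstein derivation $\phi_0$, and $\fs_F$ admits an Einstein metric.
\end{lemma}

\begin{proof}
On a nilpotent algebra, $\ip{\Ric X,X}=-\frac12\sum|[X,X_i]|^2+\frac14\sum\ip{[X_i,X_j],X}^2$ for an orthonormal basis $\{X_i\}$. For the standard metric on $\fn_F$ this gives $\Ric=\frac12\diag(-Q_F,-Q_F,Q_F)$. After rescaling, $\Ric=\frac13\diag(-I,-I,I)=-I+\phi_0$. Conditions (a) and (b) clearly hold for $\fs_F$, and $e(\fs_F)=(\tr\phi_0)^2/\tr\phi_0^2=\tr\phi_0$.
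\end{proof}

\subsection*{Networks}

\begin{defin}
A \emph{network} consists of finitely many spaces $E_j=\R^{d_j}$ with $d_j\in\{1,2\}$, and a tuple $T$ of multilinear forms. Each form has one, two or three arguments, and each argument ranges over some $E_j$ or $E_j^*$. No form has arguments in both $E_j$ and $E_j^*$ for the same $j$.

The group $\Gamma=\prod GL(E_j)$ acts on the tuples of this shape. We call $T$ \emph{proper} if $A\mapsto A\cdot T$ is a proper map on $\Gamma$. We call $T$ \emph{unstable} if $T\neq0$ and $e^{tY}\cdot T\to0$ as $t\to\infty$, for some $Y\in\operatorname{Lie}\Gamma$ which is diagonalizable over $\R$.
\end{defin}

To a network we attach a space $W$, an orthogonal sum of \emph{blocks}, and a cubic form on $W$, a sum of \emph{terms}.
\begin{enumerate}
\item Let $p_j$ be the largest of $3$, the total number of arguments in $E_j$, and the total number of arguments in $E_j^*$. For $i\in\mathbb Z/p_j$ take a copy of $E_j$ and a copy of $E_j^*$ as blocks, with variables $x_{j,i}$ and $\xi_{j,i}$.
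\item For each $j$, each $i$ and each $h\in\{0,1,2\}$, take a new one-dimensional block with variable $y$, and the term $y\,\xi_{j,i+h}(x_{j,i})$. We call these terms \emph{links}.
\item Assign to each argument of each form of $T$ a block from (1) of the right type, using no block twice. Make each form into a cubic term by multiplying it by the variables $y$ of zero, one or two new one-dimensional blocks.
\item For each new variable $y$ from (2) and (3), take the term $y^3$.
\end{enumerate}
Let $F_0$ be the sum of the terms in (2) and (4), and let $F_T$ be the sum of those in (3). The group $\Gamma$ acts on the blocks in (1) in the natural way, and trivially on the others. This embeds $\Gamma$ in $SL(W)$. It fixes $F_0$, and the map $T\mapsto F_T$ is linear, injective and $\Gamma$-equivariant.

\begin{prop}\label{prop: network}
Let $F=F_0+F_T$. If $T$ is proper, then $\fs_F$ admits an Einstein metric. If $T$ is unstable, then $\fn_F$ is not an Einstein nilradical, so $\fs_F$ admits neither an Einstein nor a solsoliton metric. In both cases $\phi_0$ is a pre-Einstein derivation of $\fn_F$.
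\end{prop}

\begin{proof}
Each term involves three blocks, counted with multiplicity, and by construction two different terms never have two of them in common. This is a block version of the nice basis condition of \cite{Nik}. It implies that
\begin{equation}\label{eqn: orth}
Q_{F',F''}=0
\end{equation}
whenever $F'$ and $F''$ involve the same blocks as two different terms. For a single term $F'$, the matrix $Q_{F'}$ is block diagonal.

Let $L$ be the group of block diagonal matrices with $|\det|=1$. By the above, $Q_{F\circ g}$ is block diagonal for all $g\in L$. At a minimum of $|F\circ g|$ on $L$ it is also orthogonal to all traceless block diagonal matrices. It is then scalar, and Lemma \ref{lem: scalar} applies. The same is true for $F_0$ in place of $F$.

\bigskip\noindent\textbf{Step 1.} \emph{For each $R$ there is a compact set $\Omega\subset L$ such that every $g\in L$ with $|F_0\circ g|\leq R$ lies in $\Gamma\Omega$.}

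Let $g$ act by $A_{j,i}$ on $x_{j,i}$, by $B_{j,i}$ on $\xi_{j,i}$, and by $s_y$ on $y$. Different terms are orthogonal, so each term of $F_0\circ g$ is bounded. The cubes bound all the $s_y$. The link with variable $y$ bounds the matrix $C_y=s_yB_{j,i+h}^tA_{j,i}$. Each block from (1) lies in exactly three links, so
$$1=|\det g|=\prod_{y\text{ from (2)}}|\det C_y|^{1/3}\,|s_y|^{1-d_j/3}\prod_{y\text{ from (3)}}|s_y| .$$
All exponents are positive, since $d_j\leq2$. Every factor is bounded above, and hence every factor is bounded away from zero. Thus the numbers $s_y$ and the matrices $B_{j,i+h}^tA_{j,i}$ are bounded together with their inverses. The same then holds for
$$A_{j,i}^{-1}A_{j,i+1}=(B_{j,i+1}^tA_{j,i})^{-1}(B_{j,i+1}^tA_{j,i+1}),$$
and so for $A_{j,0}^{-1}A_{j,i}$ and $A_{j,0}^tB_{j,i}$. With $A=(A_{j,0})_j\in\Gamma$, this says that $A^{-1}g$ stays in a compact set.

\bigskip\noindent\textbf{Step 2.} \emph{Existence.}

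Since $\Gamma$ fixes $F_0$, Step 1 shows that $|F_0\circ g|$ attains its minimum on $L$. So $\fn_{F_0}$ is an Einstein nilradical with pre-Einstein derivation $\phi_0$, whatever $T$ may be.

Now let $T$ be proper and $|F\circ g|\leq R$. By orthogonality, both $|F_0\circ g|$ and $|F_T\circ g|$ are at most $R$. Write $g=A\omega$ with $A\in\Gamma$ and $\omega\in\Omega$. Then $F_{A^{-1}\cdot T}=(F_T\circ g)\circ\omega^{-1}$ is bounded, so $A$ lies in a compact set. Hence $|F\circ g|$ attains its minimum, and Lemma \ref{lem: scalar} gives the claims for proper $T$.

\bigskip\noindent\textbf{Step 3.} \emph{Non-existence.}

Let $T$ be unstable, and put $\mu=\mu_F$ and $\mu_0=\mu_{F_0}$. Let $G$ be the group attached to $\phi_0$ in Section \ref{sec: brackets}. It contains $\Gamma$, acting by $(A,A,A^{-t})$. Decomposing $T=\sum T_r$ into eigenvectors of $Y$, we obtain
$$\mu(t):=e^{tY}\cdot\mu=\mu_0+\sum_{r>0}e^{-rt}\nu_r,\qquad \nu_r=\mu_{F_{T_r}} .$$
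So $\mu_0\in\overline{G\cdot\mu}$. The orbit $G\cdot\mu_0$ is closed by Step 2 and Lemma \ref{lem: closed}. An orbit closure contains only one closed orbit, and therefore $0\notin\overline{G\cdot\mu}$.

We claim that $\phi_0$ is pre-Einstein for $\mu$. It suffices to check (\ref{eqn: preE}) for derivations $\psi$ which are eigenvectors of $\ad\phi_0$. For a non-zero eigenvalue both sides vanish. If $[\phi_0,\psi]=0$, then $\psi+aI\in\fg$ for some $a\in\R$, because $\tr(I-\phi_0)=k/3\neq0$. This element multiplies $\mu$ by $-a$. As $0\notin\overline{G\cdot\mu}$, we get $a=0$. So $\psi\in\fg$, which is the claim.

Let $r$ be least with $\nu_r\neq0$. We show that $\nu_r$ is orthogonal to the image of $\delta_{\mu_0}$. Write $X\in\gl(\fn_F)$ as a $3\times3$ block matrix. Only the part of $X\cdot\mu_0$ which maps the first and second summands of $\fn_F$ to the third pairs with $\nu_r$. That part is the trilinear form
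$$F_0(x,y,X_{33}^tz)-F_0(X_{11}x,y,z)-F_0(x,X_{22}y,z).$$
Its inner product with $F_{T_r}$ is a combination of entries of $Q_{F_0,F_{T_r}}$, which is zero by (\ref{eqn: orth}).

Choose $X_1,\dots,X_s$ so that the $X_i\cdot\mu_0$ form a basis of the image of $\delta_{\mu_0}$. The vectors $X_i\cdot\mu(t)$ and $e^{rt}Y\cdot\mu(t)$ lie in the image of $\delta_{\mu(t)}$. As $t\to\infty$ they converge to the linearly independent vectors $X_i\cdot\mu_0$ and $-r\nu_r$. Hence $\rank\delta_\mu>\rank\delta_{\mu_0}\geq\kappa(\fn_F)$, the last inequality by Proposition \ref{prop: min rank}. Theorems \ref{thm: nil} and \ref{thm: main} finish the proof.
\end{proof}

\section{Lower bounds for the existence problem}\label{sec: lower}

A \emph{program} of length $m$ starts from a number $z_0$ and computes $z_1,\dots,z_m$. Each $z_j$ is $z_a+z_b$, $z_a-z_b$ or $z_az_b$, for specified $a,b<j$.

\begin{thm}\label{thm: lower}
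For each $m\geq1$ there is a continuous family $\fs_w$, $w\in\R\setminus\{0\}$, of completely solvable Lie algebras of dimension $111m+121$ with the following properties.
\begin{enumerate}
\item $\fs_w$ admits an Einstein metric for $w\neq1$, while $\fs_1$ admits neither an Einstein nor a solsoliton metric.
\item If a polynomial of degree at most $2^m$ vanishes on the structure constants of one $\fs_w$ in every basis, then it does so for all $w$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: hard}
From a program of length $m$ with $z_0=1$ one can construct, in polynomial time, a completely solvable Lie algebra of dimension $O(m)$ with integer structure constants which admits an Einstein metric if and only if $z_m\neq0$.
\end{thm}

Deciding whether $z_m=0$ is polynomial-time equivalent to identity testing for general arithmetic circuits \cite[Section 2]{ABKM}. So a deterministic polynomial-time implementation of the test in \cite{Jab}, or of any other test, would yield one for polynomial identity testing.

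\subsection*{The network of a program}

Take $E_0=\dots=E_m=\R^2$, with coordinates $x_0,x_1$, and one more space $E_\bullet=\R$. Put $u_j=(1,z_j)\in E_j$. We regard a multilinear map with values in $E$ as a form with one more argument in $E^*$. The network $T$ consists of the following.
\begin{itemize}
\item The vector $u_0\in E_0$.
\item For $1\leq j\leq m$, a bilinear map $T_j:E_a\times E_b\to E_j$. It is $(x_0x_0',\,x_1x_1')$ for a product, and $(x_0x_0',\,x_1x_0'\pm x_0x_1')$ for a sum or difference. Thus $T_j(u_a,u_b)=u_j$.
\item A linear map $f:E_m\to E_\bullet$.
\item For certain \emph{marked} vectors $v\in E_j$, the map $E_\bullet\times E_\bullet\to E_j$, $(s,s')\mapsto ss'v$.
\item For certain \emph{marked} covectors $\eta\in E_j^*$, the form $E_\bullet\times E_j\to\R$, $(s,x)\mapsto s\,\eta(x)$. The covector $x_0$ is marked on every $E_j$.
\end{itemize}
Call an element $v$ of one of the spaces, or of its dual, \emph{controlled} if $A\cdot v$ is bounded on each set $\{A\in\Gamma\ |\ |A\cdot T|\leq R\}$. Controlled elements form subspaces. Inserting controlled elements into all arguments but one of a form of $T$ gives a controlled element. If all vectors and covectors are controlled, then $A$ and $A^{-1}$ are bounded on these sets, and $T$ is proper.

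\begin{lemma}\label{lem: program}
If $f(u_m)=0$, then $T$ is unstable. If $f(u_m)\neq0$, then the vectors $u_j$, the marked vectors and covectors, the covector $f$ on $E_m$, and all of $E_\bullet$ and $E_\bullet^*$ are controlled.
\end{lemma}

\begin{proof}
Suppose $f(u_m)=0$, and put $\epsilon_j=3^{j-m-2}\leq\frac19$. Let $Y$ act on $E_j$ with eigenvalue $-\epsilon_j$ on $u_j$ and $1-\epsilon_j$ on $(0,1)$. Let it act on $E_\bullet$ by $\frac23$. In these eigenbases, $e^{tY}$ multiplies each component of a multilinear map by $e^{t\rho}$, where $\rho$ is the output eigenvalue minus the sum of the input eigenvalues. We check that $\rho<0$ for all non-zero components.

For $u_0$ we have $\rho=-\epsilon_0$. Since $T_j(u_a,u_b)=u_j$, a non-zero component of $T_j$ with output $(0,1)$ has at least one input $(0,1)$. So $\rho\leq\epsilon_a+\epsilon_b-\epsilon_j<0$ for $T_j$. The only component of $f$ has $\rho=\frac23-1+\epsilon_m<0$. Marked vectors give $\rho\leq1-\frac43$, and marked covectors give $\rho\leq\epsilon_j-\frac23$. Hence $T$ is unstable.

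Suppose $f(u_m)\neq0$. The $u_j$ are controlled by induction. So is $f(u_m)$, which spans $E_\bullet$. Therefore all marked vectors and covectors are controlled. The controlled covector $s\mapsto s\,x_0(u_0)=s$ spans $E_\bullet^*$. Composing it with $f$ shows that $f$ is controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hard}]
Take $f=x_1$. On every $E_j$, mark the vector $(0,1)$ and the covectors $x_0$ and $x_1$. By Lemma \ref{lem: program}, $T$ is unstable if $z_m=0$ and proper if $z_m\neq0$. The network has $O(m)$ arguments in all, so $F=F_0+F_T$ is an integral cubic form in $O(m)$ variables, which can be written down in polynomial time. Apply Proposition \ref{prop: network}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Put $q=2^m$. Use the program $z_0=z$, $z_j=z_{j-1}^2$, and take $f=wx_1-x_0$. On every $E_j$, mark only the vector $(1,0)$ and the covector $x_0$. Call the resulting solvable algebra $\fs(z,w)$, and put $\fs_w=\fs(1,w)$. The structure constants of $\fs(z,w)$ are affine functions of $(z,w)$.

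\bigskip\noindent\textbf{Dimension.} Each $E_j$ has $p_j=3$ and contributes $12+9=21$ to $k=\dim W$. The space $E_\bullet$ has $p_\bullet=3(m+1)$ and contributes $5p_\bullet$. Item (3) of the construction adds two variables for $u_0$, one for $f$, and one for each marked covector. So $k=37m+40$ and $3k+1=111m+121$.

\bigskip\noindent\textbf{Part 1.} Let $zw\neq0$. We have $f(u_m)=wz^q-1$, so $T$ is unstable if $wz^q=1$.

Suppose $wz^q\neq1$. The controlled vectors $u_j$ and $(1,0)$ span $E_j$, since $z_j\neq0$. On $E_m$ the covectors $f$ and $x_0$ are controlled, and hence so is $x_1$. If $x_1$ is controlled on $E_j$, then $x_1\circ T_j(u_{j-1},\cdot)=z_{j-1}x_1$ is controlled on $E_{j-1}$. So all covectors are controlled, and $T$ is proper. Proposition \ref{prop: network} now gives Part 1.

\bigskip\noindent\textbf{Part 2.} For $s\neq0$, act on $E_j$ by $\diag(1,s^{2^j})$ and trivially on $E_\bullet$. This fixes the maps $T_j$ and the marked elements, and it replaces $(z,w)$ by $(sz,s^{-q}w)$. Hence $\fs(s,s^{-q}w_0)\cong\fs_{w_0}$.

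Let $h$ be a polynomial of degree at most $q$ which vanishes on $\fs_{w_0}$ in every basis. Evaluate $h$ on $\fs(z,w)$ in any fixed basis of the underlying vector space. The result is a polynomial $\sum_{i+j\leq q}h_{ij}z^iw^j$ which satisfies
$$\sum_{i+j\leq q}h_{ij}\,w_0^j\,s^{\,i-qj}=0\qquad\text{for all }s\neq0 .$$
The exponents are distinct. Indeed, $i-qj=i'-qj'$ with $j>j'$ would force $i\geq q$ and $j\geq1$. So all $h_{ij}$ are zero, and $h$ vanishes on every $\fs_w$ in every basis.
\end{proof}

\subsection*{Consequences for lists of invariants}

Say that an isomorphism invariant of $\ell$-dimensional Lie algebras has \emph{degree at most $d$} if each of its level sets is a Boolean combination of isomorphism-invariant sets defined by polynomial equations of degree at most $d$ in the structure constants. Any such invariant with $d\leq2^m$ takes the same value on $\fs_1$ and $\fs_2$. This proves the following.

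\begin{cor}\label{cor: no list}
No list of invariants of degree $2^{o(\ell)}$, finite or infinite, determines which $\ell$-dimensional solvable Lie algebras admit an Einstein metric. The same holds for solsolitons.
\end{cor}

For example, consider a natural linear map on tensors of order at most $r$, whose entries have degree at most $r$ in the bracket. Its rank is governed by minors, and so has degree at most $r\ell^r$. This covers the dimensions of the center, of $\Der(\fs)$, and of $H^i(\fs,\fs^{\otimes j})$ for fixed $i$ and $j$. Signatures of natural quadratic forms of bounded order do not help either, since for large $m$ their ranks are constant along the path $\fs_w$, $1\leq w\leq2$.

\begin{remark}
In particular, the exponent in (\ref{eqn: P}) must be exponentially large. Suppose that Theorem \ref{thm: nil} holds in dimension $n=111m+120$ with $N'$ in place of $N$. The nilradicals of the $\fs(z,w)$ with $zw\neq0$ share the derivation $\phi_0$ and the group $K$. Let $r$ be the largest rank of $\delta_\mu$ among them. The coefficient of $t^r$ in $P$ is a polynomial in $(z,w)$ of degree at most $2(N'+r)$. It is non-zero at a generic point and vanishes on the curve $wz^q=1$. The argument for Part 2 then gives $N'>2^{m-1}-n^2$.
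\end{remark}

\end{document}
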